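\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\begin{center}
{\Large{\bf First fall degree and products of forms of high rank}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .2in

{\small
\noindent{\bf Abstract}:
A form of low rank in the span of a polynomial system in positive characteristic forces a small first fall degree. We prove the converse, with optimal dependence on the rank, the number of equations and the size of the field. This gives a Nullstellensatz over all finite fields and the $F$-regularity of complete intersections of high rank. A second theorem is a surjectivity criterion of Hall--Rado type for polynomial maps over $\mathbb{F}_2$.
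}

\section{Introduction and main results}

Gr\"obner basis algorithms over a finite field make progress when some combination of the equations has unexpectedly small degree. The first degree at which this happens is a standard invariant in algebraic cryptanalysis. This paper deals with the problem of bounding it from below for a given system, with no assumption of genericity.

Let $k$ be an algebraically closed field of characteristic $p$, let $q>1$ be a power of $p$, and put
$$
S=k[x_1,\ldots,x_n],\qquad R=S/(x_1^q,\ldots,x_n^q).
$$
Let $f_1,\ldots,f_r\in S$ be forms of degrees $d_1,\ldots,d_r$, where $2\le d_i\le d$. A {\it syzygy} of degree $j$ is a vector $(g_1,\ldots,g_r)$ with $g_i\in R_{j-d_i}$ and $\sum g_if_i=0$ in $R$. It is {\it trivial} if it belongs to the $R$-module generated by the vectors
\begin{equation}\label{trivial}
f_le_i-f_ie_l\quad\hbox{and}\quad f_i^{q-1}e_i .
\end{equation}
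The {\it first fall degree} $\delta_q(f_1,\ldots,f_r)$ is the least degree of a nontrivial syzygy.

This notion comes from the work of Dubois and Gama \cite{DG}, Ding and Hodges \cite{DH}, and Hodges, Petit and Schlather \cite{HPS}. The last two papers bound it from above by finding, in the span of the system over an extension field, a form that depends on few linear forms. The case of a single quadratic form was analysed in \cite{HS}. Lower bounds are usually assumed, in the shape of semi-regularity (see \cite{HMS} for the existence problem). This leaves the inverse problem: must a small first fall degree come from a form of low rank in the span? Our first theorem answers this question.

We use two notions of rank. The {\it strength} $\sigma(f)$ of a form $f$ is the least $s$ such that $f=g_1h_1+\cdots+g_sh_s$ with forms $g_j,h_j$ of positive degrees. The {\it geometric rank} \cite{KMZ} of a multilinear form $T$ on $V_1\times\cdots\times V_a$ is
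$$
\GR(T)=\codim\{(y_1,\ldots,y_{a-1})\colon\ T(y_1,\ldots,y_{a-1},\,\cdot\,)=0\}.
$$
For a form $f$ of degree $a$ we put $T_f(y_1,\ldots,y_a)=\partial_{y_1}\cdots\partial_{y_a}f$ and $\rho(f)=\GR(T_f)$. For the system $f_1,\ldots,f_r$, let $\sigma$ and $\rho$ be the minima of $\sigma(f_\lambda)$ and $\rho(f_\lambda)$, where $f_\lambda=\sum\lambda_if_i$ and $\lambda\in k^r\setminus\{0\}$ involves forms of one degree only. Throughout,
$$
c_d=\frac{1}{4^d\,d!},\qquad C_d=\frac{2d}{c_d}.
$$

\begin{theorem}\label{main1}
For all $p$, $q$, $n$ and $r$ one has
\begin{equation}\label{twosided}
q\bigl(c_d\,\rho-(r-1)d\bigr)\le \delta_q(f_1,\ldots,f_r)\le qd(\sigma+1).
\end{equation}
In particular, if $p>d$ and $\sigma\ge 2^{d-1}C_d\,r$, then
$$
2^{-d}c_d\,q\sigma\le\delta_q(f_1,\ldots,f_r)\le 2d\,q\sigma .
$$
\end{theorem}

A term linear in $r$ is unavoidable in (\ref{twosided}): there are $r$ quadratic forms with $\rho=2(r-1)$ and $\delta_q=3$ for every $q$ (Proposition \ref{sharp}). So rank controls the first fall degree only when it exceeds a multiple of the number of equations. In particular, the lower bound says nothing about square or overdetermined systems.

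The theorem has two consequences outside cryptanalysis. The first concerns the Nullstellensatz for the $\mathbb{F}_q$-points of a variety of high rank, which goes back to Green and Tao \cite{GT}. Kazhdan and Ziegler \cite{KZ} proved it for polynomials of degree less than $q/(d_1\cdots d_r)$. Lampert and Ziegler \cite{LZ} proved a robust and relative version for polynomials of bounded degree less than $p$. Corollary \ref{null} holds over every finite field and in all degrees up to $q(c_d\rho-2dr)$, a range that is optimal up to a constant factor when $\rho\ge 2C_dr$. The second consequence, Corollary \ref{freg}, is that $\rho\ge C_dr$ makes $S/(f_1,\ldots,f_r)$ strongly $F$-regular. This covers the cone over every smooth complete intersection with $n\ge (C_d+1)r$ in every characteristic $p\ge d$.

Our second result allows the span to contain forms of bounded rank, provided that they do not fill large subspaces.

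\begin{theorem}\label{main2}
Let $p=2$ and let $f_1,\ldots,f_r$ have the same degree $d\ge2$. Suppose that every nonzero subspace $L\subset k^r$ contains a vector $\lambda$ with $\rho(f_\lambda)\ge C_d\dim L$. Then
$$
f_1f_2\cdots f_r\notin(x_1^2,\ldots,x_n^2).
$$
Consequently, every polynomial map $\mathbb{F}_2^n\to\mathbb{F}_2^r$ with leading forms $f_1,\ldots,f_r$ is surjective.
\end{theorem}

The usual proof of surjectivity asks that the absolute biases of the nonzero combinations of the components have sum less than $1$. For large $r$ this fails already for $r$ copies of a biased form in disjoint sets of variables. The closest results to Theorem \ref{main2} concern linear forms modulo the squares of the variables in odd characteristic. Yu \cite{Yu} used a similar condition on subspaces, with the size of the support in place of rank, together with the exactness of multiplication maps, to prove the additive basis conjecture for $p=3$. That conjecture has since been proved for all $p$ by Keevash and by Zhou (see \cite{ABC} and the account in \cite{WP}).

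Theorem \ref{main1} and its consequences are treated in Section \ref{Sec2}. Section \ref{Sec3} is devoted to Theorem \ref{main2}.

\section{Syzygies of forms of high rank}\label{Sec2}

The lower bound is proved in three steps. A quantitative form of Dade's lemma \cite{Dade} reduces a system to a single form. An analogue of Weyl differencing then replaces the form by a multilinear one; here a tensor square and a degeneration to the derivative take the place of the Cauchy--Schwarz inequality. Finally, a multilinear form is viewed as a system of forms of lower degree, which permits an induction.

We first translate the problem into the language of modules. Let $U$ be a graded vector space with a homogeneous basis $z_1,\ldots,z_r$ of positive degrees $d_1,\ldots,d_r$, and let
$$
E(U)=k[z_1,\ldots,z_r]/(z_1^q,\ldots,z_r^q).
$$
Since taking $q$th powers is additive, this algebra does not depend on the basis, and $\theta^q=0$ for every homogeneous element $\theta$ of positive degree. The letter $M$ will denote a finite-dimensional graded module living in nonnegative degrees. Put
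$$
t_U(M)=\inf\{j\colon\ \Tor_1^{E(U)}(k,M)_j\ne0\}.
$$
Equivalently, $t_U(M)$ is the least degree in which the minimal free cover of $M$ is not injective. We write $t_\theta(M)$ for this number when $M$ is regarded as a module over $k[z]/(z^q)$ with $z$ acting as $\theta$.

The relations among $z_1,\ldots,z_r$ in $E(U)$ are generated by $z_le_i-z_ie_l$ and $z_i^{q-1}e_i$. Hence, if $z_i$ acts on $R$ as multiplication by $f_i$, then $\Tor_1^{E(U)}(k,R)$ is the module of syzygies modulo trivial ones, and
$$
\delta_q(f_1,\ldots,f_r)=t_U(R).
$$

\begin{lemma}\label{basic}
{\rm(i)} $\Tor_i^{E(U)}(k,M)_j=0$ for $i\ge1$ and $j<t_U(M)$.

{\rm(ii)} If $\theta\in E(U)$ is homogeneous of positive degree, then
$$
t_\theta(M)\ge\min\{t_U(M),\,t_\theta(E(U))\}.
$$
In particular, $t_v(M)\ge t_U(M)$ for every nonzero homogeneous $v\in U$.

{\rm(iii)} Let $B$ be a commutative connected graded $k$-algebra and let $M$ be a module over the polynomial ring $B[w]$, $\deg w>0$. If $\Tor_i^B(k,M)_j=0$ for $i\ge i_0$ and $j<N$, then $\Tor_i^{B[w]}(k,M)_j=0$ for $i\ge i_0+1$ and $j<N$.
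\end{lemma}
\begin{proof}
Let $0\to K\to F\to M\to0$ be the minimal free cover. The module $K$ vanishes in degrees below $t_U(M)$, which gives (i). The Tor sequence of this short exact sequence over $k[z]/(z^q)$ gives (ii); note that $E(U)$ is free over $k[v]/(v^q)$. For (iii), use the exact sequence
$$
0\to B[w]\otimes_BM(-\deg w)\to B[w]\otimes_BM\to M\to0
$$
and the equality $\Tor_i^{B[w]}(k,B[w]\otimes_BM)=\Tor_i^B(k,M)$.
\end{proof}

Dade's lemma says that freeness over $E(U)$ can be tested on lines in $U$. We need a version that keeps track of degrees. As in the theory of support varieties \cite{Av89}, the proof uses the operators of Eisenbud \cite{Eis}.

\begin{proposition}\label{dade}
If $d_1,\ldots,d_r\le d$, then
$$
t_U(M)\ge\min_v t_v(M)-(r-1)qd,
$$
where $v$ runs over the nonzero homogeneous elements of $U$.
\end{proposition}
\begin{proof}
Let $r\ge2$ and let $N$ be the minimum of $t_{U'}(M)$ over the graded hyperplanes $U'\subset U$. By induction on $r$ it is enough to prove that $t_U(M)\ge N-qd$.

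Let $F$ be the minimal free resolution of $M$ over $E(U)$, and put $H_i=k\otimes F_i=\Tor_i^{E(U)}(k,M)$. Lift the matrices of its differential to homogeneous matrices $\partial$ over $k[z_1,\ldots,z_r]$, and choose any homogeneous expression
\begin{equation}\label{square}
\partial^2=z_1^q\widetilde\chi_1+\cdots+z_r^q\widetilde\chi_r .
\end{equation}
Setting all variables equal to zero in $\widetilde\chi_l$, we obtain maps $\chi_l\colon (H_i)_j\to (H_{i-2})_{j-qd_l}$. We claim that
\begin{equation}\label{bij}
\chi_l\colon\ (H_3)_j\to(H_1)_{j-qd_l}\quad\hbox{is bijective for all $j<N$.}
\end{equation}

We may take $l=r$. Let $U'$ be spanned by $z_1,\ldots,z_{r-1}$, and put $A=E(U')[z_r]$ and $\omega=z_r^q$. Over $A$ we have $\partial^2=\omega\widetilde\chi_r$. Since $\omega$ is not a zero divisor in $A$, the maps $\partial$ and $\widetilde\chi_r$ commute. Let $\widetilde F_i$ be the free $A$-module lifting $F_i$. Then
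$$
G_i=\widetilde F_i\oplus\widetilde F_{i-1}(-qd_r),\qquad
D(a,b)=(\partial a+\omega b,\ -\widetilde\chi_ra-\partial b)
$$
is a complex, and $(a,b)\mapsto a\bmod\omega$ maps it onto $F$. The kernel is acyclic, because a cycle $(\omega a,b)$ satisfies $b=-\partial a$ and so equals $D(0,a)$. Thus $G$ is a free resolution of $M$ over $A$.

The differential of $k\otimes G$ is $(a,b)\mapsto(0,-\chi_ra)$. Therefore the kernel and the cokernel of the map in (\ref{bij}) are direct summands of $\Tor_3^A(k,M)_j$ and $\Tor_2^A(k,M)_j$, respectively. Both spaces vanish for $j<N$ by Lemma \ref{basic}(i),(iii). This proves (\ref{bij}).

Now put $t=t_U(M)$ and assume that $t+qd<N$. We may suppose that $d_1\le d_2$. By (\ref{bij}), the map $\chi_1$ identifies $W=(H_3)_{t+qd_1}$ with $(H_1)_t\ne0$. If $d_1<d_2$, then $\chi_2$ identifies $W$ with a component of $H_1$ of degree less than $t$. That component is zero, a contradiction.

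If $d_1=d_2$, then for every $\mu\in k$ we can rewrite the first two terms of (\ref{square}) as
$$
(z_1+\mu z_2)^q\,\widetilde\chi_1+z_2^q\,(\widetilde\chi_2-\mu^q\widetilde\chi_1).
$$
Applying (\ref{bij}) in the basis $z_1+\mu z_2,z_2,\ldots,z_r$, we see that $\chi_2-\mu^q\chi_1$ is injective on $W$ for all $\mu$. So the operator $\chi_1^{-1}\chi_2$ on $W\ne0$ has no eigenvalue, which is impossible over the algebraically closed field $k$.
\end{proof}

We turn to a single form. Let $\Lambda=k[z]/(z^q)$ with $\deg z=d$. Every finite-dimensional graded $\Lambda$-module is a direct sum of blocks $J(a,\ell)$, $1\le\ell\le q$, where $J(a,\ell)$ is $k[z]/(z^\ell)$ with its generator in degree $a$. The number $t_z$ is the minimum of $a+\ell d$ over the blocks with $\ell<q$. For a form $f$ of degree $d$ we also have
\begin{equation}\label{single}
\delta_q(f)=d+\inf\bigl\{j\colon\ \bigl((0:_Rf)/f^{q-1}R\bigr)_j\ne0\bigr\}.
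\end{equation}

The number $\delta_q(f)$ is unchanged by an invertible linear substitution, by multiplying $f$ by a nonzero scalar, and by adjoining unused variables. It also behaves well under degeneration:
\begin{equation}\label{semi}
\hbox{if $\delta_q(f^{(s)})\le N$ for all $s\ne0$, then $\delta_q(f^{(0)})\le N$,}
\end{equation}
for any family $f^{(s)}$ of forms of degree $d$ depending polynomially on $s\in k$. Indeed, the vanishing of the homology in (\ref{single}) in finitely many given degrees is an open condition on $f$. Applying (\ref{semi}) to $f(x,sy)$, we see that restriction to a linear subspace cannot increase $\delta_q$.

\begin{lemma}\label{weyl}
For every form $f$ of degree $d$ one has $\delta_q(T_f)\le 2^{d-1}\delta_q(f)$, where $T_f$ is regarded as a form of degree $d$ in $dn$ variables.
\end{lemma}
\begin{proof}
We may assume that $\delta_q(f)$ is finite. Choose a block $J=J(a,\ell)$ of $R$ with $\ell<q$ and $a+\ell d=\delta_q(f)$. Let $z$ act on $R\otimes R$ as multiplication by $f(x')-f(x)$. This module has the direct summand
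$$
B=J\otimes J\cong k[z_1,z_2]/(z_1^\ell,z_2^\ell),\qquad z=z_2-z_1,
$$
whose lowest degree is $2a$. Since $B/zB\cong k[z_1]/(z_1^\ell)$, the $\Lambda$-module $B$ has exactly $\ell$ blocks, generated in degrees at most $2a+(\ell-1)d$. Their lengths add up to $\ell^2$, so one of them has length at most $\ell<q$. Hence
$$
\delta_q\bigl(f(x')-f(x)\bigr)\le 2a+(2\ell-1)d\le2\delta_q(f).
$$
For $s\ne0$ the substitution $x'=x+sy$ is invertible. Applying (\ref{semi}) to the family $s^{-1}(f(x+sy)-f(x))$, we obtain
\begin{equation}\label{deriv}
\delta_q\bigl(\partial_yf(x)\bigr)\le2\delta_q(f).
\end{equation}

Now put $g_i(x,y_1,\ldots,y_i)=\partial_{y_1}\cdots\partial_{y_i}f(x)$. Apply (\ref{deriv}) to $g_i$ as a form in all its variables, and then restrict to directions of differentiation of the shape $(y_{i+1},0,\ldots,0)$. This gives $\delta_q(g_{i+1})\le2\delta_q(g_i)$. It remains to note that $g_0=f$ and $g_{d-1}=T_f(y_1,\ldots,y_{d-1},x)$.
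\end{proof}

The next lemma treats the model case of the induction.

\begin{lemma}\label{model}
Let $d\ge2$, let $E=k[Y_1,W_1,\ldots,Y_m,W_m]/(Y_i^q,W_i^q)_{i\le m}$ with $\deg Y_i=1$ and $\deg W_i=d-1$, and let $\theta=\sum Y_iW_i$. Then $t_\theta(E)\ge mq/2$.
\end{lemma}
\begin{proof}
For a $\Lambda$-module $M$ put
$$
\nu(M)=\inf\{j-iqd/2\colon\ i\ge1,\ \Tor_i^\Lambda(k,M)_j\ne0\}.
$$
For a block $J(a,\ell)$ with $\ell<q$, the groups $\Tor_{2i}$ and $\Tor_{2i+1}$ lie in degrees $a+iqd$ and $a+\ell d+iqd$. So the infimum is unchanged if we require $i\ge2$. Moreover, $\nu(k)=d-qd/2$ and $t_z(M)\ge\nu(M)+qd/2$.

Let $z$ act on tensor products as $z\otimes1+1\otimes z$. The module $M\otimes J(a,q)$ is free, as one sees by filtering $M$ by trivial modules. Filtering $J(a,\ell)$ in the same way gives
\begin{equation}\label{gain1}
\nu(M\otimes J(a,\ell))\ge\nu(M)+a .
\end{equation}
For $\ell<q$, tensor $M$ with the exact sequence $0\to J(a+\ell d,q-\ell)\to J(a,q)\to J(a,\ell)\to0$. The middle term becomes free, so $\Tor_{i+1}$ of the right term equals $\Tor_i$ of the left term for $i\ge1$. Together with (\ref{gain1}) this gives
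\begin{equation}\label{gain2}
\nu(M\otimes J(a,\ell))\ge\nu(M)+a+(\ell-q/2)d .
\end{equation}

Under multiplication by $YW$, the algebra $k[Y,W]/(Y^q,W^q)$ splits into a free block generated by $1$ and blocks generated by $Y^b$ and $W^b$, $0<b<q$. The latter have $\ell=q-b$ and $a\ge b$. Tensoring with such a block raises $\nu$ by at least $q/2$. This follows from (\ref{gain1}) if $b\ge q/2$, and from (\ref{gain2}) otherwise, since then $b+(q/2-b)d\ge q/2$. As $E$ is a tensor product of $m$ such algebras, $\nu(E)\ge d-qd/2+mq/2$, and the assertion follows.
\end{proof}

We shall use two elementary properties of geometric rank (see \cite{KMZ}). It is subadditive, and the condition $\GR(T)\le h$ is Zariski closed. Both follow from the fact that the zero set in the definition is a cone, so that its dimension can be computed at the origin.

\begin{proposition}\label{multi}
Every $d$-linear form $T$ with $d\ge2$ satisfies $\delta_q(T)\ge a_d\,q\GR(T)$, where $a_d=1/(2^{d-2}d!)$.
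\end{proposition}
\begin{proof}
We may assume that $g=\GR(T)\ge1$. If $d=2$, then $T=\sum_{i\le g}Y_iW_i$ in suitable coordinates, and Lemma \ref{model} applies.

Let $d\ge3$ and let the assertion hold for $d-1$. Put $\alpha=a_{d-1}/d=2a_d$ and $m=\lceil\alpha g\rceil$, so that $1\le m\le g$. For $y\in V_1$ write $T_y=T(y,\cdot,\ldots,\cdot)$, and consider the closed cone
$$
Z=\{y\in V_1\colon\ \GR(T_y)\le g-m\}.
$$
The part of the zero set defining $\GR(T)$ that lies over $Z$ has codimension at most $\codim Z+g-m$. Hence $\codim Z\ge m$, and some $m$-dimensional subspace of $V_1$ meets $Z$ only at the origin. Restricting the first argument of $T$ to this subspace, we obtain a form
$$
T'=y_1w_1+\cdots+y_mw_m,\qquad \delta_q(T')\le\delta_q(T).
$$
Here the $y_i$ are coordinates, and the $w_i$ are $(d-1)$-linear forms in the other variables. Every nontrivial linear combination of the $w_i$ has geometric rank at least $g-m+1$. Proposition \ref{dade} and the inductive hypothesis give
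$$
\delta_q(w_1,\ldots,w_m)\ge q\bigl(a_{d-1}g-(m-1)(a_{d-1}+d-1)\bigr)
\ge qg\bigl(\alpha d-\alpha(d-\tfrac12)\bigr)=a_dqg,
$$
where we used $m-1<\alpha g$ and $a_{d-1}\le\frac12$.

Let $R'$ be the truncated polynomial ring in the variables of $T'$. It is a module over the algebra $E$ of Lemma \ref{model}, with $Y_i$ acting as $y_i$ and $W_i$ as $w_i$. Its minimal free cover is obtained by tensoring $k[y]/(y_1^q,\ldots,y_m^q)$ with the cover attached to the system $w_1,\ldots,w_m$. So this cover is injective in degrees below $a_dqg$. By Lemmas \ref{basic}(ii) and \ref{model},
$$
\delta_q(T')=t_\theta(R')\ge\min\{a_dqg,\ mq/2\}=a_dqg.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $f$ has degree $a$ with $2\le a\le d$, then Lemma \ref{weyl} and Proposition \ref{multi} give
$$
\delta_q(f)\ge\frac{q\rho(f)}{2^{2a-3}a!}\ge c_d\,q\rho(f).
$$
The lower bound in (\ref{twosided}) now follows from Proposition \ref{dade} applied to $M=R$.

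For the upper bound we use a theorem of Shamash (\cite{Sh}, see also \cite[Section 3]{Av98}). If $M$ is a graded module over a polynomial ring $P$ and $\omega\in P_+\cdot{\rm Ann}_PM$ is a nonzero homogeneous element, then $\Tor_{2i}^{P/(\omega)}(k,M)$ contains a copy of $M/P_+M$ with degrees raised by $i\deg\omega$.

By Lemma \ref{basic}(ii) it suffices to bound $\delta_q(f)$ for one form $f=\sum_{j\le s}g_jh_j$ of degree $a\le d$. Let the polynomial ring $P=k[z,G_1,H_1,\ldots,G_s,H_s]$ act on $R$ through $z\mapsto f$, $G_j\mapsto g_j$, $H_j\mapsto h_j$, with the corresponding grading. Then
$$
z^q=\Bigl(z-\sum_jG_jH_j\Bigr)^q+\sum_jG_j^qH_j^q\in P_+\cdot{\rm Ann}_PR .
$$
Hence $\Tor_{2s+2}^{P/(z^q)}(k,R)$ is nonzero in degree $(s+1)qa$. On the other hand, $P/(z^q)$ is a polynomial ring in $2s$ variables over $k[z]/(z^q)$. By Lemma \ref{basic}(i),(iii), this Tor group vanishes in degrees below $\delta_q(f)$. Thus $\delta_q(f)\le(s+1)qd$.

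Finally, let $p>d$. Cohen and Moshkovitz \cite{CM} proved that over an algebraically closed field an $a$-linear form $T$ is a sum of at most $2^{a-1}\GR(T)$ products of two multilinear forms in complementary nonempty sets of arguments. Since $f(x)=T_f(x,\ldots,x)/a!$, it follows that $\sigma\le2^{d-1}\rho$. So $\sigma\ge2^{d-1}C_dr$ implies $c_d\rho\ge2dr$, and the last assertion follows from (\ref{twosided}).
\end{proof}

\begin{corollary}\label{null}
Let $P_1,\ldots,P_r\in\mathbb{F}_q[x_1,\ldots,x_n]$ have leading forms $f_1,\ldots,f_r$. Suppose that $Q\in\mathbb{F}_q[x_1,\ldots,x_n]$ vanishes at all common zeros of the $P_i$ in $\mathbb{F}_q^n$ and that $\deg Q\le q(c_d\rho-2dr)$. Then
$$
Q=\sum_{i=1}^r g_iP_i+\sum_{j=1}^n h_j(x_j^q-x_j),
$$
where every summand has degree at most $\deg Q$. In particular, if also $\deg Q<q$, then $Q\in(P_1,\ldots,P_r)$.
\end{corollary}
\begin{proof}
Let $\mathcal A$ be the algebra of functions $\mathbb{F}_q^n\to\mathbb{F}_q$, filtered by degree. Its associated graded algebra is $\mathbb{F}_q[x]/(x_1^q,\ldots,x_n^q)$, and the first fall degree is unchanged by extension of scalars. In $\mathcal A$ we have
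$$
Q=Q\Bigl(1-\prod_i(1-P_i^{q-1})\Bigr).
$$
Hence $Q=\sum g_iP_i$ in $\mathcal A$ with $\deg g_i\le j-d_i$ for some $j\le\deg Q+(q-1)dr$. By Theorem \ref{main1}, $j<\delta_q(f_1,\ldots,f_r)$.

If $j>\deg Q$, then the components of degree $j-d_i$ of the $g_i$ form a syzygy of degree $j$, which must be trivial. The vectors (\ref{trivial}) lift to the vectors $P_le_i-P_ie_l$ and $(P_i^{q-1}-1)e_i$, which are relations among the $P_i$ in $\mathcal A$. Subtracting the corresponding combination of these from $(g_1,\ldots,g_r)$ lowers $j$ by one. So we may take $j=\deg Q$. Then $Q-\sum g_iP_i$ is a polynomial of degree at most $\deg Q$ vanishing on $\mathbb{F}_q^n$, and division by the polynomials $x_j^q-x_j$ finishes the proof.
\end{proof}

\begin{remark}
{\rm
The number $\rho$ involves combinations with coefficients in $k$, whereas \cite{KZ} and \cite{LZ} use coefficients in $\mathbb{F}_q$. If $\rho(f_\lambda)\ge h$ for all the latter combinations, then $\rho\ge h/r$. Indeed, the span of the Galois conjugates of $\lambda\in\overline{\mathbb{F}}_q^{\,r}\setminus\{0\}$ contains a nonzero rational vector, which is a combination of at most $r$ conjugates.
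}\end{remark}

\begin{corollary}\label{freg}
If $\rho\ge C_dr$, then $f_1,\ldots,f_r$ is a regular sequence and $S/(f_1,\ldots,f_r)$ is strongly $F$-regular. This holds, in particular, if the $f_i$ define a smooth complete intersection of codimension $r$ in $\mathbb{P}^{n-1}$, $p\ge d$ and $n\ge(C_d+1)r$.
\end{corollary}
\begin{proof}
For every power $q$ of $p$, Theorem \ref{main1} gives $\delta_q>q+(q-1)\sum d_i$. In degrees below $q$ the rings $S$ and $R$ agree, and trivial syzygies are Koszul syzygies. Letting $q\to\infty$, we see that the first Koszul homology of the $f_i$ over $S$ vanishes. So the sequence is regular.

Let $I=(f_1,\ldots,f_r)$ and $c\in S\setminus I$. Choose a homogeneous component $c'\notin I$ of $c$ and take $q>\deg c$. Then $c'$ is part of a minimal generating set of $R$ over $E(U)$. The free cover is injective in degrees below $\delta_q$, so $c'(f_1\cdots f_r)^{q-1}\ne0$ in $R$. Hence
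$$
c\,(f_1\cdots f_r)^{q-1}\notin(x_1^q,\ldots,x_n^q).
$$
By the criteria of Fedder \cite{Fed} and Glassbrenner \cite{Gl}, the existence of such a $q$ for every $c\notin I$ implies that $S/I$ is strongly $F$-regular at the origin. Being graded, it is strongly $F$-regular.

Now let the complete intersection be smooth, and let $f_\lambda$ have degree $a\le p$. The cone $\{\nabla f_\lambda=0\}$ meets $\{f_1=\cdots=f_r=0\}$ only at the origin, so its dimension is at most $r$. Since $T_{f_\lambda}(x,\ldots,x,y)=(a-1)!\,\partial_yf_\lambda(x)$, this cone is the intersection of the diagonal with the zero set defining $\rho(f_\lambda)$. Intersecting a cone with a linear subspace cannot increase its codimension. Thus $\rho\ge n-r\ge C_dr$.
\end{proof}

The condition $p\ge d$ cannot be dropped here. If $d>p$ and $p\nmid d$, then the smooth Fermat form of degree $d$ lies in $(x_1^p,\ldots,x_n^p)$, so its cone is not even $F$-pure. We now show that the other bounds have the right order.

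\begin{proposition}\label{sharp}
{\rm(i)} For every $r\ge2$ there are $r$ quadratic forms with $\rho=2(r-1)$ and $\delta_q=3$ for all $q$.

{\rm(ii)} For every $m\ge1$ there is a quadratic polynomial with $\rho=2m$ for which the conclusion of Corollary \ref{null} fails in degree $(q-1)m$.
\end{proposition}
\begin{proof}
(i) Let $(y_{ij})$ be an alternating $r\times r$ matrix of indeterminates, and put $f_i=\sum_jy_{ij}x_j$. Then $f_\lambda=\sum_{i<j}y_{ij}(\lambda_ix_j-\lambda_jx_i)$. For $\lambda\ne0$ the linear forms in brackets span a space of dimension $r-1$, so $\rho(f_\lambda)=2(r-1)$. The $f_i$ are linearly independent in $R$, and $\sum x_if_i=0$ is a syzygy of degree $3$. Nonzero trivial syzygies have degree at least $4$.

(ii) Let $P=\sum_{i\le m}x_iy_i-1$ and $Q=\prod_{i\le m}(1-x_i^{q-1})$. Then $Q$ vanishes at all $\mathbb{F}_q$-zeros of $P$. Its leading form is nonzero in $R$ and does not involve the $y_i$, so it is not a multiple of $\sum x_iy_i$ in $R$.
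\end{proof}

\section{Products of forms in characteristic two}\label{Sec3}

We begin with the standard facts that will be needed. Write $\mathbb{P}=\mathbb{P}^{r-1}$. The sheaves $\mathcal O_{\mathbb P}(-i)$ with $1\le i\le r-1$ have no cohomology. Let
$$
\mathcal L\colon\quad\cdots\to\mathcal L_2\to\mathcal L_1\to\mathcal L_0\to0
$$
be a bounded complex of vector bundles on $\mathbb P$, with homology sheaves $\mathcal H_i$. If the fibre of $\mathcal L$ at a point is exact at the $i$th place, then $\mathcal H_i$ vanishes near that point. The hypercohomology group $\mathbb H^0(\mathcal L)$ has a filtration by subquotients of the groups $H^i(\mathbb P,\mathcal H_i)$. It therefore vanishes if $\dim{\rm Supp}\,\mathcal H_i<i$ for all $i\ge0$. This use of nearly exact complexes goes back to Gruson, Lazarsfeld and Peskine \cite{GLP}. We apply it to the complex of Bernstein, Gelfand and Gelfand \cite{BGG}.

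The hypothesis of Theorem \ref{main2} enters through the following lemma.

\begin{lemma}\label{tangent}
Under the assumptions of Theorem \ref{main2}, for every $h\ge0$ the closed cone $Y_h=\{\lambda\in k^r\colon\ \rho(f_\lambda)\le h\}$ has dimension at most $2h/C_d$.
\end{lemma}
\begin{proof}
Let $Y$ be a component of $Y_h$ of largest dimension, with its reduced structure. Let $\lambda_0$ be a smooth point of $Y$ and let $L\subset k^r$ be the tangent space at $\lambda_0$. Every nonzero $\mu\in L$ is tangent to a curve $\gamma$ in $Y$ that is smooth at $\lambda_0$. For a suitable local parameter $s$ on this curve, the map $s^{-1}(\gamma-\lambda_0)$ takes the value $\mu$ at $s=0$. Its nearby values lie in $Y_{2h}$, by subadditivity of geometric rank. Since $Y_{2h}$ is closed, $\mu\in Y_{2h}$. Thus $L\subset Y_{2h}$, and the hypothesis gives $C_d\dim L\le2h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
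Let $q=2$ and $E=k[z_1,\ldots,z_r]/(z_1^2,\ldots,z_r^2)$ with $\deg z_i=d$. To a graded $E$-module $M$ we attach the complex $\mathcal L(M)$ with terms
$$
\mathcal L_i(M)=(M_{id})^*\otimes\mathcal O_{\mathbb P}(-i),\qquad i\ge0.
$$
Its differential is the transpose of multiplication by $\sum\lambda_jz_j$, where the $\lambda_j$ are the homogeneous coordinates on $\mathbb P$. This is a complex because $(\sum\lambda_jz_j)^2=0$.

Take $M=R$ with $z_j$ acting as $f_j$. Suppose that the fibre of $\mathcal L(R)$ at $[\lambda]$ is not exact at the $i$th place. Then $\delta_2(f_\lambda)\le(i+1)d$ by (\ref{single}). Theorem \ref{main1}, applied to the single form $f_\lambda$, gives
$$
\rho(f_\lambda)\le\frac{(i+1)d}{2c_d}=\frac{(i+1)C_d}{4}.
$$
By Lemma \ref{tangent}, these $\lambda$ lie in a cone of dimension at most $\lfloor(i+1)/2\rfloor\le i$. So the support of $\mathcal H_i$ in $\mathbb P$ has dimension less than $i$, and it is empty for $i=0$. Therefore
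\begin{equation}\label{vanish}
\mathbb H^0(\mathcal L(R))=0.
\end{equation}

Assume that $f_1\cdots f_r=0$ in $R$. Then the homomorphism $E\to R$ factors through $\overline E=E/(z_1\cdots z_r)$. We obtain morphisms of complexes
$$
\mathcal O_{\mathbb P}\to\mathcal L(R)\to\mathcal L(\overline E),
$$
whose composition is the inclusion of the term $\mathcal L_0(\overline E)=\mathcal O_{\mathbb P}$. Since $\overline E_{id}=0$ for $i\ge r$, the other terms of $\mathcal L(\overline E)$ have no cohomology. Hence the composition induces an isomorphism of $H^0(\mathcal O_{\mathbb P})=k$ onto $\mathbb H^0(\mathcal L(\overline E))$. This contradicts (\ref{vanish}).

Finally, let $P_1,\ldots,P_r$ be polynomials over $\mathbb{F}_2$ with leading forms $f_1,\ldots,f_r$, and let $b\in\mathbb{F}_2^r$. The indicator function of the fibre over $b$ is $\prod_i(P_i+b_i+1)$. Its class in degree $rd$ of the associated graded algebra of functions on $\mathbb{F}_2^n$ is $f_1\cdots f_r\ne0$. So the fibre is not empty.
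\end{proof}

\begin{example}
{\rm
For $r\ge2$ let $f_i=\sum_{j=1}^{r-1}x_jy_{ij}$, $1\le i\le r$, with independent variables $x_j$ and $y_{ij}$. Every nontrivial combination has $\rho(f_\lambda)=2(r-1)\ge r$. The product $f_1\cdots f_r$ has degree $r$ in the $r-1$ variables $x_j$, so it vanishes modulo their squares. Thus, for the first assertion of Theorem \ref{main2}, the bound $C_d\dim L$ cannot be replaced by a sublinear function of $\dim L$.
}\end{example}

Theorem \ref{main1} holds in every characteristic, but we have proved Theorem \ref{main2} only for $p=2$. For odd $p$ we do not know whether the same kind of hypothesis implies $(f_1\cdots f_r)^{p-1}\notin(x_1^p,\ldots,x_n^p)$. The proof of Corollary \ref{freg} gives this under the stronger assumption $\rho\ge C_dr$.

\end{document}
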